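\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}

\title{Sublinear colorings of projective spaces\\ and vector space Ramsey numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic number of the projective space $\PG(n-1,q)$ is the least
number of colors in a coloring of its points with no monochromatic
line. The previously known colorings use a number of colors linear in
$n$. We show that $O(n/\log n)$ colors suffice for every prime power
$q\geq 3$, with an absolute implied constant. Over $\F_2$, we show that
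$O(n\log\log n/\log n)$ colors suffice to avoid a monochromatic Fano
plane. It follows that the multicolor vector space Ramsey number
$R_q(t;k)$ is superlinear in the number of colors $k$ for every $q$ and
every $t\geq2$, except possibly when $q=t=2$. The colorings are built
recursively, and use quadratic forms to let a single color serve many
factors of a product.
\end{abstract}

\section{Introduction}\label{sec::intro}
The chromatic number of the projective space $\PG(n-1,q)$, denoted by
$\chi_q(n)$, is the smallest number of colors needed to color its
points so that no line is monochromatic. More generally, for $t\geq2$,
let $\chi_q(t;n)$ be the smallest number of colors needed to color the
$1$-dimensional subspaces of $\F_q^n$ so that no $t$-dimensional
subspace is monochromatic. Thus $\chi_q(n)=\chi_q(2;n)$. By the theorem
of Graham, Leeb and Rothschild \cite{GLR}, $\chi_q(t;n)$ tends to
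infinity with $n$, and its inverse function
$$R_q(t;k)=\min\{n:\chi_q(t;n)>k\}$$
is the $k$-color {\em vector space Ramsey number}. See \cite{FY,HP} for
upper bounds on Ramsey numbers of this kind.

Coloring each point by the position of its first nonzero coordinate
shows that $\chi_q(n)\leq n$. Bishnoi, Cames van Batenburg and Ravi
\cite{BCR} improved this by a constant factor using recursive
constructions. They proved, for instance, that
$\chi_2(n)\leq\lfloor 2n/3\rfloor+1$, and obtained lower bounds on
$R_q(t;k)$ which are linear in $k$. To the best of our knowledge, no
superlinear bound was known for any fixed $q$ and $t$. The function
$\chi_q(t;n)$ is sub-additive in $n$, so the ratio $\chi_q(t;n)/n$
converges to its infimum, and the basic question is whether this limit
is zero.

This question is the vector space analogue of the problem of Erd\H{o}s
on whether the $k$-color Ramsey number of a triangle grows faster than
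exponentially in $k$. That problem was recently solved in the
affirmative by OpenAI \cite{OpenAI}. Yang and Mao \cite{YM} then showed
that the logarithm of the $k$-color Ramsey number of $K_m$ is
$\Theta(mk\log k)$, uniformly in $m\geq3$ and $k\geq 2$. Both
constructions improve the product coloring of Abbott \cite{Abbott} by
using the same color in many factors. However, the color they give to
an edge depends on its two endpoints in an essential way. It is not a
function of their difference, and so these constructions do not provide
colorings of a vector space.

We answer the question for all pairs $(q,t)$ except $(2,2)$. Our main
result is that
$$\chi_q(n)=O\left(\frac{n}{\log n}\right)
\quad\mbox{and}\quad R_q(t;k)=\Omega(k\log k)$$
for all $q\geq3$ and $t\geq2$, with absolute implied constants. For
$q=2$ and any fixed $t\geq3$ we prove that
$$R_2(t;k)=\Omega\left(\frac{k\log k}{\log^{(t-1)}k}\right)~.$$
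Here and in what follows, logarithms are in base $2$, and $\log^{(j)}$
is the logarithm iterated $j$ times. The case $q=t=2$, which asks for a
partition of $\F_2^n\setminus\{0\}$ into $o(n)$ sum-free sets, is not
settled here.

The construction has two families of colors. Colors of the first family
take most of the points, and the points they leave over are so
constrained that colors of the second family may be reused on them.
This general scheme, together with the use of lists of candidate
colors, is taken from the graph colorings of \cite{YM}. The constraint
itself is different. The leftover points satisfy most of the equations
in a system of quadratic equations, and we choose the system so that
this cannot happen at all the points of a relevant line.

In Section \ref{sec::tools} we restate the problem in terms of
coverings by cones, and choose the linear and quadratic forms which we
need. Section \ref{sec::reuse} contains the construction. It turns a
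coloring of a given space into a coloring of a much larger space, with
fewer colors per dimension. In Section \ref{sec::bounds} we iterate
this construction and derive the above bounds.

\section{Cones, linear forms and quadratic forms}\label{sec::tools}
In this section we collect three simple lemmas. Throughout, $\F=\F_q$.

\subsection{Coverings by cones}
It is convenient to work with vectors rather than points, and to allow
color classes to overlap.
\begin{definition}
A {\em cone} in $\F^n$ is a (possibly empty) set of nonzero vectors
which is closed under multiplication by nonzero scalars. It is {\em
$t$-free} if it does not contain $W\setminus\{0\}$ for any
$t$-dimensional subspace $W$. A {\em witness set} of a cone is a set
$I$ of coordinates, such that every vector of the cone has a nonzero
coordinate in $I$. The {\em width} of a cone is the smallest size of a
witness set.
\end{definition}
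A cone contained in a $t$-free cone is $t$-free, hence $\chi_q(t;n)$ is
the least number of $t$-free cones which cover $\F^n\setminus\{0\}$.
This number is non-decreasing in $n$ and non-increasing in $t$. The
next lemma is the usual product coloring (cf.\ \cite{BCR}), with the
widths recorded.

\begin{lemma}\label{lem-product}
The preimage of a $t$-free cone under a linear map is a $t$-free cone.
Consequently, for all $n\geq0$ and $D\geq1$, the set
$\F^n\setminus\{0\}$ can be covered by $\lceil n/D\rceil\chi_q(t;D)$
cones which are $t$-free and have width at most $D$.
\end{lemma}
\begin{proof}
Let $S$ be a $t$-free cone and let $\pi$ be linear. If
$W\setminus\{0\}\subset\pi^{-1}(S)$, then $\pi$ is injective on $W$,
since $0\notin S$. Moreover $\pi(W)\setminus\{0\}\subset S$, and so
$\dim W<t$. For the second statement, split the coordinates into
$\lceil n/D\rceil$ blocks of size at most $D$, and pull back an optimal
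covering under the projection onto each block.
\end{proof}
In particular, taking $D=1$ gives $\chi_q(t;n)\leq n$.

\subsection{Choosing the forms}
Set
$$\kappa=\left\{\begin{array}{ll}1&\mbox{if }q\geq3\\
2&\mbox{if }q=2\end{array}\right.~.$$
This is the smallest dimension in which a quadratic function over $\F$
need not be affine.
\begin{definition}
Let $Q$ be a quadratic form on $\F^d$ and let $W$ be a
$\kappa$-dimensional subspace. If $q\geq3$, we say that $Q$ is {\em
curved} on $W$ when $Q(w)\neq0$ for the nonzero vectors $w\in W$. If
$q=2$, we say so when $\sum_{w\in W}Q(w)\neq0$.
\end{definition}

\begin{lemma}\label{lem-curved}
Suppose that $Q$ is curved on $W$. Then for every $z\in\F^d$ and every
affine function $f:W\to\F$, at least $|W|/4$ of the vectors $w\in W$
satisfy $Q(z+w)\neq f(w)$.
\end{lemma}
\begin{proof}
The function $Q(z+w)-f(w)$ is the sum of $Q(w)$ and an affine function
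of $w$. If $q\geq3$, it is a polynomial of degree exactly $2$ on
$W\cong\F$, and thus it is nonzero at $q-2\geq q/3$ points or more. If
$q=2$, every affine function sums to zero over $W\cong\F_2^2$. Our
function therefore has a nonzero sum, and is nonzero at one of the four
points at least.
\end{proof}

The forms are supplied by the standard Gilbert--Varshamov argument.
\begin{lemma}\label{lem-forms}
Let $m,M,d,T$ be positive integers.
\begin{enumerate}
\item If $M\geq4m$, there are $M$ linear forms on $\F^m$, such that at
every nonzero vector at least $M/8$ of them are nonzero.
\item If $T\geq8d$, there are $T$ quadratic forms on $\F^d$, such that
on every $\kappa$-dimensional subspace at least $T/8$ of them are
curved.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the coefficients of all the forms independently and uniformly.
A random linear form vanishes at a given nonzero vector with
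probability $1/q$. Hence, the probability that fewer than $M/8$ of the
forms are nonzero at this vector is at most
\begin{equation}\label{eq-tail}
\sum_{r<M/8}\binom{M}{r}q^{-(M-r)}\leq2^{H(1/8)M}q^{-7M/8}<q^{-M/4}~,
\end{equation}
where $H$ is the binary entropy function, and we used $H(1/8)<5/8$ and
$q\geq2$. There are fewer than $q^m\leq q^{M/4}$ nonzero vectors, so a
union bound proves the first part.

For the second part, fix a $\kappa$-dimensional subspace $W$. The form
$Q$ is curved on $W$ iff a certain linear functional of its
coefficients is nonzero. This functional is not identically zero.
Indeed, for $q\geq3$, take $Q=\ell^2$ with $\ell$ a linear form which
does not vanish on $W$. For $q=2$, take $Q=\ell\ell'$ with $\ell,\ell'$
linear forms whose restrictions to $W$ are linearly independent. Thus a
random $Q$ fails to be curved on $W$ with probability $1/q$, and
\eqref{eq-tail} applies with $T$ in place of $M$. As there are at most
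$q^{2d}\leq q^{T/4}$ choices of $W$, the result follows.
\end{proof}

\section{Reusing colors}\label{sec::reuse}
Throughout this section we fix $s\geq2$ and set
$$t=s+\kappa-1~.$$
That is, $t=s$ if $q\geq3$, and $t=s+1$ if $q=2$. The next theorem
shows that the number of colors per dimension can be divided by about
$h/2$, for any $h$, at the price of increasing the dimension and
replacing $s$ by $t$.

\begin{theorem}\label{thm-amplify}
Let $h,L,D$ be positive integers satisfying
$L\cdot\chi_q(s;D)\leq8hD$. Then
\begin{equation}\label{eq-amplify}
\chi_q(t;N)\leq\frac{16N}{L}~,\quad\mbox{where}\quad
N=\frac18(64h)^LL^2hD~.
\end{equation}
\end{theorem}

The proof has $L$ steps. In each step we take a product of $2h$ copies
of the current space, each with its own colors, and then append new
coordinates without adding any colors. This requires coverings with
some redundancy, as follows.

\begin{definition}
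An {\em $(n,p,d,T)$-system} consists of $t$-free cones $A_1,\ldots,A_p$
and $B_1,\ldots,B_p$ in $\F^n$, with the following two properties:
\begin{enumerate}
\item Each $B_g$ has width at most $d$.
\item Every nonzero vector which lies in no $B_g$ lies in $A_c$ for at
least $T$ indices $c$.
\end{enumerate}
\end{definition}

\subsection{A single step}
The new coordinates will be covered by the $A$-cones. In order to
remain $t$-free, these cones must give up some of their old vectors. A
vector which is given up by almost all of its $A$-cones is handed to a
$B$-cone of a later factor.

\begin{proposition}\label{prop-step}
Let $h,D,p,T$ be positive integers with $4\mid p$ and $32\mid T$, and
let $n,d\geq0$ be integers. Suppose that:
\begin{enumerate}
\item There is an $(n,p,d,T)$-system.
\item $\F^n\setminus\{0\}$ can be covered by at most $hp$ cones which
are $s$-free and have width at most $D$.
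\item $8(d+hD)\leq T\leq p$.
\end{enumerate}
Then there is a $(2hn+hp/4,~2hp,~d+hD,~T/32)$-system.
\end{proposition}

\begin{proof}
Let $A_1,\ldots,A_p,B_1,\ldots,B_p$ be the given system, and set
$$E=\{h+1,\ldots,2h\}\times[p]~.$$
Adding empty cones if necessary, write the covering in the second
assumption as $\{C_e:e\in E\}$. The new system will lie in the space
$$V=(\F^n)^{2h}\times\F^{hp/4}~,$$
whose vectors we write as $v=(x_1,\ldots,x_{2h},y)$. We call
$x_1,\ldots,x_{2h}$ the {\em rows} of $v$. If they are not all zero,
the {\em leading index} of $v$ is the least $j$ with $x_j\neq0$.

For $e=(i,g)\in E$, let $J_e$ be a set of coordinates of $V$ which
consists of a smallest witness set of $B_g$ in row $i$, and of a
smallest witness set of $C_e$ in each of the rows $1,\ldots,h$. Then
$|J_e|\leq d'$, where $d'=d+hD$. Let $u_e:V\to\F^{d'}$ be the
restriction to $J_e$, padded with zeros. This is a linear map, and
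$u_e(v)$ does not depend on $y$.

By Lemma \ref{lem-forms}, we may fix linear forms $\varphi_{j,c}$ on
$\F^{hp/4}$, for $j\in[h]$ and $c\in[p]$, such that at least $hp/8$ of
them are nonzero at every $y\neq0$. We may also fix quadratic forms
$Q_1,\ldots,Q_T$ on $\F^{d'}$, such that at least $T/8$ of them are
curved on every $\kappa$-dimensional subspace.

\medskip\noindent{\em The tests.}
Call $x\in\F^n\setminus\{0\}$ {\em regular} if it lies in no $B_g$. For
a regular $x$, let $c_1(x)<\ldots<c_T(x)$ be the first $T$ indices $c$
with $x\in A_c$, let $e(x)$ be the lexicographically first $e\in E$
with $x\in C_e$, and let $a(x)$ be the value of the first nonzero
coordinate of $x$.

A vector $v\in V$ is {\em tested} if it has a leading index $j\leq h$
and $x_j$ is regular. For such a vector, define
\begin{equation}\label{eq-test}
P_r(v)=a(x_j)\,\varphi_{j,c_r(x_j)}(y)-Q_r\big(u_{e(x_j)}(v)\big)
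\qquad(r=1,\ldots,T)~.
\end{equation}
We say that the pair $(j,c_r(x_j))$ {\em accepts} $v$ if
$P_r(v)\neq0$. No other pair accepts $v$. A tested vector is {\em
rejected} if fewer than $T/32$ pairs accept it. Multiplying $v$ by a
nonzero scalar $\lambda$ does not change $j$, $c_r(x_j)$ or $e(x_j)$,
and multiplies $P_r(v)$ by $\lambda^2$. Hence all these notions are
invariant under such multiplication.

\medskip\noindent{\em The new cones.}
For $j\leq h$ and $c,g\in[p]$, define:
\begin{align*}
A'_{j,c}&=\{v: (j,c)\mbox{ accepts }v\}\cup
\{v:x_1=\ldots=x_{2h}=0,~\varphi_{j,c}(y)\neq0\}~,\\
B'_{j,g}&=\{v:x_j\in B_g\}~.
\end{align*}
For $h<i\leq 2h$ and $c,g\in[p]$, define:
\begin{align*}
A'_{i,c}&=\{v:x_i\in A_c\}~,\\
B'_{i,g}&=\{v:x_1=\ldots=x_h=0,~x_i\in B_g\}\\
&\qquad\cup\{v: v\mbox{ is rejected, and }e(x_j)=(i,g)
\mbox{ for its leading index }j\}~.
\end{align*}
These are $2hp$ cones of each kind. For $j\leq h$, the width of
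$B'_{j,g}$ is at most $d$. For $e=(i,g)\in E$, every vector of $B'_e$
has $x_i\in B_g$, or $x_j\in C_e$ for some $j\leq h$. Thus $J_e$ is a
witness set of $B'_e$, whose width is therefore at most $d'$.

\medskip\noindent{\em The covering property.}
Let $v\neq0$. If all the rows of $v$ vanish, then $y\neq0$, and $v$
lies in at least $hp/8\geq T/32$ of the cones $A'_{j,c}$. Otherwise,
let $j$ be the leading index of $v$. If $x_j\in B_g$ for some $g$, then
$v\in B'_{j,g}$, whether or not $j\leq h$. If $x_j$ is regular and
$j>h$, then $v$ lies in at least $T$ of the cones $A'_{j,c}$. Finally,
if $x_j$ is regular and $j\leq h$, then $v$ is tested. In this case,
either it lies in at least $T/32$ of the cones $A'_{j,c}$, or it is
rejected and lies in $B'_{e(x_j)}$.

\medskip
It remains to show that all the cones are $t$-free. For $B'_{j,g}$ with
$j\leq h$ and for $A'_{i,c}$ with $i>h$, this follows from Lemma
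\ref{lem-product}. We treat the two other families in turn.

\medskip\noindent{\em The cones $A'_{j,c}$ with $j\leq h$.}
Suppose that $W\setminus\{0\}\subset A'_{j,c}$, where $\dim W=t$. A
vector accepted by $(j,c)$ has $x_j\in A_c$, so by Lemma
\ref{lem-product}, some nonzero $w\in W$ is not accepted by $(j,c)$.
All the rows of $w$ vanish, and its last component $y_w$ satisfies
$\varphi_{j,c}(y_w)\neq0$. On the other hand, as $t\geq2$, there is a
nonzero $z\in W$ whose last component lies in the kernel of
$\varphi_{j,c}$. This vector must be accepted by $(j,c)$. Let $x$ be
its $j$-th row, and let $r$ be the index for which $c=c_r(x)$.

For every $\lambda\in\F$, the vector $z+\lambda w$ has the same rows as
$z$, and hence by \eqref{eq-test}:
$$P_r(z+\lambda w)=P_r(z)+\lambda\,a(x)\,\varphi_{j,c}(y_w)~.$$
The coefficient of $\lambda$ is nonzero, so this expression vanishes
for some $\lambda$. The corresponding vector $z+\lambda w\in W$ has a
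nonzero row and is not accepted by $(j,c)$. Thus it is not in
$A'_{j,c}$, a contradiction.

\medskip\noindent{\em The cones $B'_e$ with $e=(i,g)\in E$.}
Suppose that $W\setminus\{0\}\subset B'_e$, where $\dim W=t$. If the
first $h$ rows vanish on $W$, then $x_i\in B_g$ for every nonzero
$v\in W$, which contradicts Lemma \ref{lem-product}. Therefore, the
first row which is not identically zero on $W$ has an index $j\leq h$.
Let $\pi$ be the projection onto this row.

Every $v\in W$ with $\pi(v)\neq0$ has leading index $j$. Since it
belongs to $B'_e$, it is rejected and satisfies $e(\pi(v))=e$. It
follows that $\pi(W)\setminus\{0\}\subset C_e$, and so
$\dim\pi(W)\leq s-1$. The kernel of $\pi$ in $W$ thus has dimension at
least $t-s+1=\kappa$. Choose a $\kappa$-dimensional subspace $W_0$ of
this kernel, and a vector $z\in W$ with $x=\pi(z)\neq0$. All the
vectors of $z+W_0$ are rejected, and all have $x$ as their $j$-th row.
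Hence, for every $w\in W_0$ and $r\in[T]$:
\begin{equation}\label{eq-coset}
P_r(z+w)=a(x)\,\varphi_{j,c_r(x)}(y_z+y_w)-Q_r\big(u_e(z)+u_e(w)\big)~,
\end{equation}
where $y_z,y_w$ are the last components of $z,w$.

Recall that $J_e$ is a witness set of $B'_e$, so $u_e$ is injective on
$W$. Consequently, $u_e(W_0)$ is a $\kappa$-dimensional subspace of
$\F^{d'}$, and the first term on the right hand side of
\eqref{eq-coset} is an affine function of $u_e(w)$. At least $T/8$ of
the forms $Q_r$ are curved on $u_e(W_0)$. For each of them, Lemma
\ref{lem-curved} shows that $P_r(z+w)\neq0$ for at least a quarter of
the vectors $w\in W_0$. By averaging, there is some $w\in W_0$ for
which
$$|\{r:P_r(z+w)\neq0\}|\geq\frac14\cdot\frac T8=\frac{T}{32}~.$$
This vector $z+w$ is not rejected, and this contradiction completes the
proof.
\end{proof}

\subsection{Iterating the step}
Each application of Proposition \ref{prop-step} increases the ratio
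$n/p$ by $1/8$, while $p$ and $T$ change only by factors which do not
depend on the step.

\begin{proof}[Proof of Theorem \ref{thm-amplify}]
For $0\leq j\leq L$, set
$$p_j=(2h)^j\,32^LLhD~,\quad n_j=\frac{jp_j}{8}~,\quad d_j=jhD~,\quad
T_j=32^{L-j}LhD~.$$
We show by induction on $j$ that there is an
$(n_j,p_j,d_j,T_j)$-system. For $j=0$ the space has no nonzero vectors,
and we take all the cones to be empty.

Suppose that the claim holds for some $j<L$. Then $4\mid p_j$ and
$32\mid T_j$, and
$$8(d_j+hD)\leq8LhD\leq T_j\leq p_j~.$$
Furthermore, $D$ divides $n_j$. By Lemma \ref{lem-product}, the set
$\F^{n_j}\setminus\{0\}$ is covered by
$$\frac{n_j}{D}\,\chi_q(s;D)\leq\frac{Lp_j}{8D}\,\chi_q(s;D)\leq hp_j$$
cones which are $s$-free and have width at most $D$. Hence Proposition
\ref{prop-step} applies. As
$$2hn_j+\frac{hp_j}{4}=\frac{(j+1)\cdot2hp_j}{8}=n_{j+1}~,$$
it provides an $(n_{j+1},p_{j+1},d_{j+1},T_{j+1})$-system.

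Finally, $n_L=N$ and $T_L\geq1$. The $2p_L=16N/L$ cones of the last
system are $t$-free and cover $\F^N\setminus\{0\}$, as required.
\end{proof}

\section{Bounds on chromatic numbers and Ramsey numbers}\label{sec::bounds}
In this section we apply Theorem \ref{thm-amplify} repeatedly, each
time to the coloring produced by the previous application.

\subsection{Fields with at least three elements}
When $q\geq3$ we have $t=s$, and so the theorem may be applied any
number of times without changing the forbidden dimension.

\begin{theorem}\label{thm-main}
For every prime power $q\geq3$ and every $n\geq2$:
$$\chi_q(n)\leq\frac{1152\,n}{\log n}~.$$
\end{theorem}
We have made no attempt to optimize the constant. In terms of Ramsey
numbers, the theorem reads as follows:
\begin{corollary}\label{cor-main}
For every prime power $q\geq3$ and all $t,k\geq2$:
$$R_q(t;k)>\frac{k\log k}{1152}~.$$
\end{corollary}

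\begin{proof}[Proof of Theorem \ref{thm-main}]
We construct positive integers $D_0,D_1,\ldots$ satisfying
\begin{equation}\label{eq-doubling}
\chi_q(D_i)\leq2^{-i}D_i\quad\mbox{and}\quad
\log D_i\leq288\cdot2^i~.
\end{equation}
Take $D_0=1$. Given $D_i$, apply Theorem \ref{thm-amplify} with
$s=t=2$, $h=4$, $D=D_i$ and $L=2^{i+5}$. Its assumption holds, since
$L\chi_q(D_i)\leq32D_i$. The resulting dimension is
$D_{i+1}=2^{8L-1}L^2D_i$, and \eqref{eq-amplify} gives
$$\chi_q(D_{i+1})\leq\frac{16D_{i+1}}{L}=2^{-(i+1)}D_{i+1}~.$$
Moreover, $D_{i+1}\leq2^{9L}D_i$, and so
$\log D_{i+1}\leq\log D_i+288\cdot2^i\leq288\cdot2^{i+1}$. This
establishes \eqref{eq-doubling}.

If $\log n<288$, the theorem follows from the bound $\chi_q(n)\leq n$.
Otherwise, let $i$ be the largest integer with $288\cdot2^i\leq\log n$.
Then $D_i\leq n$ and $2^i>(\log n)/576$, and by Lemma
\ref{lem-product}:
$$\chi_q(n)\leq\left\lceil\frac{n}{D_i}\right\rceil\frac{D_i}{2^i}
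\leq\frac{2n}{2^i}\leq\frac{1152\,n}{\log n}~.$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Set $n=\lfloor k\log k/1152\rfloor$. If $n\leq k$, then
$\chi_q(n)\leq n\leq k$. If $n>k$, then Theorem \ref{thm-main} gives
$\chi_q(n)\leq1152n/\log k\leq k$. In both cases
$\chi_q(t;n)\leq\chi_q(n)\leq k$, and hence $R_q(t;k)\geq n+1$.
\end{proof}

\begin{remark}
A set of points contains no line iff its complement is a {\em blocking
set}, that is, meets every line. Theorem \ref{thm-main} thus states
that for $q\geq3$ there are $O(n/\log n)$ blocking sets in
$\PG(n-1,q)$ with no common point. Hypersurfaces of bounded degree
cannot achieve this. By the Chevalley--Warning theorem, $k$ forms of
positive degree at most $d$ in more than $dk$ variables have a common
nontrivial zero, so at least $n/d$ such hypersurfaces are needed. Our
color classes are defined by quadratic conditions, but the choice of
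the conditions in \eqref{eq-test} varies with the leading row of the
vector.
\end{remark}

\subsection{The binary field}
Over $\F_2$, each application of Theorem \ref{thm-amplify} increases
the forbidden dimension by $1$. We therefore use a bounded number of
applications, and let $h$ grow with $n$.

\begin{theorem}\label{thm-binary}
For every fixed $t\geq3$:
$$\chi_2(t;n)=O\left(\frac{n\log^{(t-1)}n}{\log n}\right)
\quad\mbox{and}\quad
R_2(t;k)=\Omega\left(\frac{k\log k}{\log^{(t-1)}k}\right)~.$$
In particular, the points of $\PG(n-1,2)$ can be colored by
$O(n\log\log n/\log n)$ colors with no monochromatic Fano plane.
\end{theorem}
\begin{proof}
We prove by induction on $s\geq2$ that there is a constant $K_s>0$ such
that
\begin{equation}\label{eq-binary}
\chi_2(s;n)\leq K_s\,\frac{n\log^{(s-1)}n}{\log n}
\end{equation}
for all sufficiently large $n$. For $s=2$, this is the bound
$\chi_2(n)\leq n$. Suppose that \eqref{eq-binary} holds for $s$, let
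$n$ be large, and set
$$D=\lceil\sqrt n\,\rceil~,\quad h=\lceil K_s\log^{(s-1)}n\rceil~,\quad
L=\left\lfloor\frac{\log n}{4\log(64h)}\right\rfloor~.$$
Note that $L=(\frac14+o(1))\log n/\log^{(s)}n$. Since
$\sqrt n\leq D\leq n$, inequality \eqref{eq-binary} gives
$\chi_2(s;D)\leq2hD/\log n$, and hence $L\chi_2(s;D)\leq2hD$. Thus
Theorem \ref{thm-amplify} applies. As $(64h)^L\leq n^{1/4}$ and
$h,L=O(\log n)$, the dimension $N$ in \eqref{eq-amplify} is at most
$n^{3/4+o(1)}\leq n$. By Lemma \ref{lem-product}:
$$\chi_2(s+1;n)\leq\left\lceil\frac nN\right\rceil\frac{16N}{L}
\leq\frac{32n}{L}=(128+o(1))\,\frac{n\log^{(s)}n}{\log n}~,$$
which completes the induction.

For the second bound, take
$n=\lfloor k\log k/(2K_t\log^{(t-1)}k)\rfloor$. Then
$\log n=(1+o(1))\log k$ and $\log^{(t-1)}n=(1+o(1))\log^{(t-1)}k$, so
\eqref{eq-binary} gives $\chi_2(t;n)\leq(\frac12+o(1))k$. Therefore
$R_2(t;k)>n$ for all large $k$.
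\end{proof}

\begin{remark}
By Corollary \ref{cor-main} and Theorem \ref{thm-binary}, the ratio
$R_q(t;k)/k$ tends to infinity for every pair $(q,t)\neq(2,2)$ with
$t\geq 2$. Our argument does not apply to the remaining pair. An affine
line over $\F_2$ has only two points, so every function on it is
affine, and Lemma \ref{lem-curved} has no analogue for such lines.

In that case there is a simple bound in the other direction, noted in
\cite{BCR}. Given a $k$-coloring of $\PG(n-1,2)$ with no monochromatic
line, give each pair $\{x,y\}\subset\F_2^n$ the color of $x+y$. No
triangle is monochromatic, so the classical bound on the $k$-color
Ramsey number of a triangle gives $2^n\leq\mathrm{e}\,k!$, that is,
$$\chi_2(n)\geq(1-o(1))\frac{n}{\log n}~.$$
This is the order of magnitude of our upper bound for $q\geq3$. The
argument is specific to $q=t=2$, and we do not know whether Theorem
\ref{thm-main} is tight up to a factor depending on $q$.
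\end{remark}

\end{document}
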